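\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\allowdisplaybreaks

\title{Chernoff and Hoeffding bounds with exact exponents\\ for empirical risk estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the tail bounds of the sample mean extend, with no loss in the exponent and no bias term, to the empirical estimate of every monotone risk measure that is H\"older continuous in the Wasserstein distance. This class includes conditional value at risk (CVaR) and, under the usual Lipschitz conditions, optimized certainty equivalents, spectral risk measures and utility-based shortfall risk. For an arbitrary integrable distribution, Chernoff's bound holds up to the factor $2\sqrt{en}$, where $n$ is the sample size. For a sub-exponential distribution, it holds up to a constant factor. For a sub-Gaussian distribution, Hoeffding's bound $\exp(-n\epsilon^2/(2\sigma^2))$ holds with leading constant one as soon as $n\epsilon^2/\sigma^2$ exceeds an absolute constant. The exponents and the constant one are optimal. Examples show that a polynomial factor is needed in the first bound, and that both the threshold and monotonicity are needed in the last. The proofs apply Harris' inequality along a path of exponential tilts.
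\end{abstract}

\section{Introduction}
The error of a sample mean is controlled by two textbook inequalities. Chernoff's bound is $\exp(-nI(\epsilon))$, where $I$ is the Cram\'er rate function, and in the sub-Gaussian case it yields Hoeffding's bound $\exp(-n\epsilon^2/(2\sigma^2))$. Neither contains a bias term or an unspecified constant. Risk-sensitive applications replace the mean by a nonlinear functional, such as CVaR, and the bounds available for such functionals are considerably weaker.

\citet{PB} gave a common treatment of the risk measures that are H\"older continuous in the Wasserstein distance, which they call type (T1). For a $1$-Lipschitz risk measure and a light-tailed random variable (r.v.), their main theorem bounds the probability of an error $\epsilon\le1$ by $c_1\exp(-c_2n\epsilon^2)$, with unspecified $c_1,c_2$. When both tails are at most $\exp(-x^2/(2\sigma_0^2))$, they obtain the explicit bound
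\begin{equation}\label{eq:old}
\exp\Big(-\frac{n}{256e\sigma_0^2}\Big(\epsilon-\frac{512\sigma_0}{\sqrt n}\Big)^2\Big)
\end{equation}
for $\epsilon$ in a bounded window.

We determine the correct form of these bounds for risk measures that are \emph{monotone}, meaning that larger losses never carry less risk. This is a standard axiom, and all the (T1) examples of \citet{PB} satisfy it. We summarize our results for a monotone $1$-Lipschitz risk measure $\rho$, its empirical estimate $\rho_n$, and the probability $\P(\rho_n-\rho(X)\ge\epsilon)$. Lower deviations obey the corresponding bounds.
\begin{enumerate}[label=(\arabic*)]
\item For every integrable $X$, every $n$ and every $\epsilon$, this probability is at most $2\sqrt{en}\exp(-nI(\epsilon))$, where $I$ is the rate function of the sample mean.
\item For sub-exponential $X$, the factor $2\sqrt{en}$ can be replaced by a constant that depends on neither $n$ nor $\epsilon$. This is the main theorem of \citet{PB} with the optimal exponent, under a weaker tail assumption.
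\item For sub-Gaussian $X$ with variance proxy $\sigma^2$, the probability is at most $\exp(-n\epsilon^2/(2\sigma^2))$ whenever $n\epsilon^2\ge c_0\sigma^2$. Here $c_0$ is an absolute constant, which we do not compute.
\item The exponents and the leading constant in (3) are optimal, and the factor in (1) must grow polynomially. One might expect (3) to hold with $c_0=0$. We disprove this.
\end{enumerate}

\textit{Related work.}
The inequality of \citet{FG} behind the main theorem of \citet{PB} has been extended by \citet{DM} and \citet{DFM}, again with unspecified constants in the exponent. \citet{BGV} and \citet{Boissard} approach the optimal exponent under a transport inequality, at the price of a large minimal sample size or a prefactor that grows exponentially in $1/\epsilon$. The sharpest general bounds known to us come from concentration of the Wasserstein distance $W_1$ around its mean \citep{GL,Boissard,Kontorovich,Lei}. In the sub-Gaussian case the best of them reads $\exp(-n(\epsilon-\E W_1)^2/(2s^2))$, where $s^2\ge\sigma^2$ is a common variance proxy for all $1$-Lipschitz functions of $X$. The mean $\E W_1$ has order $n^{-1/2}$. So even when $s=\sigma$, and even if $W_1$ is replaced by its one-sided version, such a bound exceeds Hoeffding's by a factor exponential in $\sqrt n\,\epsilon$. Our results remove this factor.

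The closest exact result concerns bounded r.v.s. If $X\in[a,b]$, the inequality of \citet{Massart} implies (3) with $\sigma=(b-a)/2$ and $c_0=2\log2$, and \citet{Reeve} showed that no threshold is needed there. Result (3) replaces the range by the variance proxy, and (4) shows that Reeve's extension has no counterpart in this setting. Bounds for particular risk measures appear in \citet{Brown,PJK,LL}. \citet{BE} obtain variance-dependent bounds for a robust CVaR estimator, with constants that are not sharp.

The ingredients of our proofs are classical. Combining the inequality of \citet{Harris} with differentiation in a parameter is standard in percolation \citep{Grimmett}, and \citet{Tanguy} uses Harris' inequality to sharpen one-sided deviation bounds. Recovering a factor lost in Chernoff's bound by anti-concentration goes back to \citet{BR}; see also \citet{Talagrand}.

Section~\ref{sec:wass} states our bounds for the one-sided Wasserstein distance, and Section~\ref{sec:risk} links this distance to risk measures. Section~\ref{sec:map} tabulates the results. Section~\ref{sec:conc} gives the concentration bounds for risk estimates, and Section~\ref{sec:opt} establishes their optimality. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists what remains open.

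\section{Wasserstein distance}\label{sec:wass}
Let $\mathcal L$ be the set of cumulative distribution functions (CDFs) on $\R$ with a finite first moment. Write $y^+=\max\{y,0\}$ and $y^-=(-y)^+$.

\begin{definition}
The \emph{one-sided Wasserstein distance} of $G\in\mathcal L$ above $F\in\mathcal L$ is
\[
W_+(G,F)=\int_\R(F(x)-G(x))^+\,dx .
\]
\end{definition}
It satisfies the triangle inequality, and the usual Wasserstein distance is $W_1(F,G)=W_+(G,F)+W_+(F,G)$.

Throughout, $X$ has CDF $F\in\mathcal L$, and $F_n$ is the empirical CDF of independent copies $X_1,\dots,X_n$ of $X$. Define
\[
\Lambda(\lambda)=\log\E e^{\lambda(X-\E X)},\qquad I_\pm(t)=\sup_{\lambda\ge0}\{\lambda t-\Lambda(\pm\lambda)\}.
\]
The three lemmas below concern $W_+(F_n,F)$. Applying them to $-X$ gives the same bounds for $W_+(F,F_n)$, with $\Lambda(-\lambda)$ and $I_-$ in place of $\Lambda(\lambda)$ and $I_+$.

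\subsection{Arbitrary distributions}
\begin{lemma}\label{lem:gen}
For every $n\ge1$ and $\lambda\ge0$, we have $\E e^{\lambda nW_+(F_n,F)}\le2\sqrt{en}\,e^{n\Lambda(\lambda)}$. Hence, for every $t>0$,
\[
\P(W_+(F_n,F)\ge t)\le2\sqrt{en}\,\exp(-nI_+(t)).
\]
\end{lemma}
\begin{proof}See Section~\ref{pf:gen}.\end{proof}

\subsection{Sub-exponential distributions}
Every non-constant sub-exponential r.v.\ satisfies the following condition for some $\gamma>0$ and $B\ge1$:
\begin{equation}\label{A}
\E e^{2\gamma|X-\E X|}\le B\quad\text{and}\quad\Var X\ge1/B.\tag{A}
\end{equation}
\begin{lemma}\label{lem:exp}
Under \eqref{A} there is a constant $c_1$, depending only on $\gamma$ and $B$, such that for every $n\ge1$ and $t>0$,
\[
\P(W_+(F_n,F)\ge t)\le c_1\exp(-nI_+(t)).
\]
\end{lemma}
\begin{proof}See Section~\ref{pf:exp}.\end{proof}

\subsection{Sub-Gaussian distributions}
We call $X$ \emph{$\sigma$-sub-Gaussian} if $\Lambda(\lambda)\le\sigma^2\lambda^2/2$ for all $\lambda\in\R$. In this case $I_\pm(t)\ge t^2/(2\sigma^2)$.

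\begin{lemma}\label{lem:sg}
There is an absolute constant $c_0$ such that, if $X$ is $\sigma$-sub-Gaussian, $t>0$ and $nt^2\ge c_0\sigma^2$, then
\[
\P(W_+(F_n,F)\ge t)\le\exp\Big(-\frac{nt^2}{2\sigma^2}\Big).
\]
\end{lemma}
\begin{proof}See Section~\ref{pf:sg}.\end{proof}

\begin{remark}
The tail condition behind \eqref{eq:old} gives $\E(X_1-X_2)^{2k}\le2(8\sigma_0^2)^kk!$. Since $(2k)!\ge2^k(k!)^2$, it follows that $e^{\Lambda(\lambda)}\le\E e^{\lambda(X_1-X_2)}\le e^{8\sigma_0^2\lambda^2}$. Our bounds therefore apply under that condition with $\sigma=4\sigma_0$.
\end{remark}

\section{Risk measures and estimators}\label{sec:risk}
A risk measure is a map $\rho:\mathcal L\to\R$. We write $\rho(X)=\rho(F)$, and the empirical estimate is $\rho_n=\rho(F_n)$.

\begin{definition}
A risk measure is of \emph{type (T1)}, with parameters $L>0$ and $\kappa\in(0,1]$, if $|\rho(F)-\rho(G)|\le LW_1(F,G)^\kappa$ for all $F,G\in\mathcal L$. It is \emph{monotone} if $\rho(G)\ge\rho(F)$ whenever $G\le F$ pointwise.
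\end{definition}

The following measures are monotone by their definitions, and \citet{PB} show that they are (T1) with $\kappa=1$:
\begin{itemize}
\item the optimized certainty equivalent (OCE) $\inf_\xi\{\xi+\E\phi(X-\xi)\}$, for a nondecreasing, convex, $L$-Lipschitz $\phi$. This includes CVaR at level $\alpha$, with $L=1/(1-\alpha)$;
\item the spectral risk measure (SRM) $\int_0^1\phi(v)F^{-1}(v)\,dv$, for $0\le\phi\le L$;
\item the utility-based shortfall risk (UBSR) $\inf\{\xi:\E l(X-\xi)\le\alpha\}$, for a function $l$ whose slopes lie in $[k,Lk]$ for some $k>0$.
\end{itemize}

\begin{lemma}\label{lem:mono}
If $\rho$ is monotone and (T1), then $\rho(G)-\rho(F)\le LW_+(G,F)^\kappa$ for all $F,G\in\mathcal L$.
\end{lemma}
\begin{proof}
The CDF $\min\{F,G\}$ has risk at least $\rho(G)$, and its $W_1$-distance from $F$ equals $W_+(G,F)$.
\end{proof}

\section{Map of the results}\label{sec:map}
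Table~\ref{tab} compares our bounds with those of \citet{PB}. Here and in the next section,
\[
t=(\epsilon/L)^{1/\kappa}.
\]

\begin{table}[h]
\centering
\caption{Bounds on $\P(\pm(\rho_n-\rho(X))\ge\epsilon)$ for a monotone (T1) risk measure.}\label{tab}
\small
\begin{tabular}{llll}
\toprule
Distribution & \citet{PB} & This paper & Reference\\\midrule
Integrable & none & $2\sqrt{en}\,e^{-nI_\pm(t)}$ & Theorem~\ref{thm:gen}\\
$\E e^{\gamma|X|^\beta}<\infty$, $\beta>1$ & $c_1e^{-c_2nt^2}$ or $c_1e^{-c_3nt^\beta}$ & $c_1e^{-nI_\pm(t)}$ & Theorem~\ref{thm:exp}\\
Sub-exponential & Bernstein-type, with a bias term & $c_1e^{-nI_\pm(t)}$ & Theorem~\ref{thm:exp}\\
Sub-Gaussian & \eqref{eq:old}, with $t$ in place of $\epsilon$ & $e^{-nt^2/(2\sigma^2)}$ if $nt^2\ge c_0\sigma^2$ & Theorem~\ref{thm:sg}\\
\bottomrule
\end{tabular}
\end{table}

\section{Concentration bounds for risk measures of type (T1)}\label{sec:conc}
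The three theorems in this section follow by combining Lemma~\ref{lem:mono} with Lemmas~\ref{lem:gen}, \ref{lem:exp} and~\ref{lem:sg}, applied to $X$ and to $-X$. For a given $t$, the exceptional events do not depend on $\rho$. The bounds thus hold simultaneously for all monotone (T1) measures.

\subsection{Arbitrary distributions}
\begin{theorem}\label{thm:gen}
Let $X$ be integrable, and let $\rho$ be monotone and (T1). For every $n\ge1$ and $\epsilon>0$,
\[
\P\big(\pm(\rho_n-\rho(X))\ge\epsilon\big)\le2\sqrt{en}\,\exp(-nI_\pm(t)).
\]
\end{theorem}

\citet{PB} ask whether truncation improves the polynomial tail of their bound for heavy-tailed r.v.s. Theorem~\ref{thm:gen} gives an exponential tail for truncation by clipping.

\begin{corollary}[Heavy tails]\label{cor:heavy}
Suppose $\E|X|^\beta\le D$ for some $\beta\ge2$. For $\delta\in(0,1)$, set $\ell=\log(4\sqrt{en}/\delta)$ and $\tau=(nD/\ell)^{1/\beta}$. Let $\rho_{n,\tau}$ be the empirical estimate formed from the samples clipped to $[-\tau,\tau]$. With probability at least $1-\delta$, every monotone (T1) measure satisfies
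\[
|\rho_{n,\tau}-\rho(X)|\le L\Big(\sqrt{2\ell\Var(X)/n}+\tfrac53D^{1/\beta}(\ell/n)^{1-1/\beta}\Big)^\kappa .
\]
\end{corollary}
\begin{proof}
Clipping does not increase the variance. By Bernstein's inequality, both rate functions of the clipped r.v.\ are at least $\ell/n$ at $\sqrt{2\ell\Var(X)/n}+2\tau\ell/(3n)$. Clipping moves $F$ by at most $D\tau^{1-\beta}=\tau\ell/n$ in $W_1$. Now apply Lemma~\ref{lem:gen} to the clipped r.v., and use the triangle inequality and Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Sub-exponential distributions}
\begin{theorem}\label{thm:exp}
Let $X$ satisfy \eqref{A}, and let $\rho$ be monotone and (T1). With $c_1=c_1(\gamma,B)$ as in Lemma~\ref{lem:exp}, for every $n\ge1$ and $\epsilon>0$,
\[
\P\big(\pm(\rho_n-\rho(X))\ge\epsilon\big)\le c_1\exp(-nI_\pm(t)).
\]
\end{theorem}

\subsection{Sub-Gaussian distributions}
\begin{theorem}\label{thm:sg}
Let $X$ be $\sigma$-sub-Gaussian, let $\rho$ be monotone and (T1), and let $c_0$ be the absolute constant of Lemma~\ref{lem:sg}. If $nt^2\ge c_0\sigma^2$, then
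\[
\P\big(\pm(\rho_n-\rho(X))\ge\epsilon\big)\le\exp\Big(-\frac{nt^2}{2\sigma^2}\Big).
\]
For all other $n$ and $\epsilon$, the same bound holds after multiplication by the absolute constant $e^{c_0/2}$.
\end{theorem}

\begin{corollary}[OCE, SRM and UBSR]
Let $X$ be $\sigma$-sub-Gaussian, and let $\rho$ be one of the measures listed in Section~\ref{sec:risk}. For every $n\ge1$ and $\delta\le e^{-c_0/2}$, with probability at least $1-2\delta$,
\[
|\rho_n-\rho(X)|\le L\sigma\sqrt{2\log(1/\delta)/n}.
\]
For arbitrary $\delta\in(0,1)$, the same holds with $\log(2\sqrt{en}/\delta)$ in place of $\log(1/\delta)$.
\end{corollary}

\begin{remark}[Non-monotone measures]
For any (T1) measure, $|\rho_n-\rho(X)|\ge\epsilon$ forces one of the two one-sided distances to be at least $t/2$. So the three theorems remain valid without monotonicity if $t$ is replaced by $t/2$ and the two bounds are added. Moreover, the two distances are monotone in the sample in opposite directions. Harris' inequality and Lemma~\ref{lem:gen} therefore give the bound $4en\exp(-nt^2/(4\sigma^2))$ in the sub-Gaussian case.
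\end{remark}

\section{Optimality of the bounds}\label{sec:opt}
\begin{proposition}\label{prop:opt}
In (b)--(e), take $L=\kappa=1$.
\begin{enumerate}[label=(\alph*)]
\item For every $F$, $L$ and $\kappa$, some monotone (T1) measure satisfies $n^{-1}\log\P(\rho_n-\rho(X)\ge\epsilon)\to-I_+(t)$ for all $\epsilon>0$.
\item There is $c>0$ such that, for every large $n$, some $X$, some $\epsilon$ and some monotone (T1) measure satisfy $\P(\rho_n-\rho(X)\ge\epsilon)\ge n^c\exp(-nI_+(\epsilon))$.
\item For every $n$, the leading constant $1$ in Theorem~\ref{thm:sg} cannot be decreased, however large $c_0$ is.
\item Without monotonicity, the bound of Theorem~\ref{thm:sg} can fail by a factor $(3/2)^n$, however large $c_0$ is.
\item Theorem~\ref{thm:sg} is false with $c_0=0$.
\end{enumerate}
\end{proposition}
\begin{proof}See Section~\ref{pf:opt}.\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{A comparison inequality}
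In Sections~\ref{sec:proofs}.1--\ref{pf:sg} we assume $\E X=0$, which loses no generality. Put $S=1-F$ and
\[
N(x)=\#\{i:X_i>x\},\qquad M(x)=N(x)-nS(x)=n(F(x)-F_n(x)).
\]
For an interval $J$, let $f_J$ be the nearest-point map onto its closure, and define
\[
Z_J=\int_JM(x)^+dx,\qquad R_J=\int_JM(x)^-dx,\qquad T_J=Z_J-R_J=\sum_{i=1}^n\big(f_J(X_i)-\E f_J(X)\big).
\]
Note that $Z_J$ is nondecreasing in each $X_i$, while $R_J$ is nonincreasing.

Fix $\lambda>0$ with $\Lambda(\lambda)<\infty$. For $s\in[0,\lambda]$, let $\P_{s,J}$ be the law under which the samples are i.i.d.\ with distribution proportional to $e^{sf_J(x)}dF(x)$. Set
\[
K(s,J)=\frac{\E e^{sZ_J}}{\E e^{sT_J}}=\E_{s,J}\,e^{sR_J},\qquad r(s,J,x)=\E_{s,J}\,M(x)^- .
\]
We omit $J$ when $J=\R$. Thus $Z=nW_+(F_n,F)$ and $T=\sum_iX_i$, and Markov's inequality reads
\begin{equation}\label{eq:markov}
\P(Z\ge z)\le K(\lambda)\,e^{-\lambda z+n\Lambda(\lambda)}.
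\end{equation}

Harris' inequality states that $\E[HH']\le\E[H]\,\E[H']$ whenever $H$ and $H'$ are nonnegative functions of independent r.v.s, with $H$ nondecreasing and $H'$ nonincreasing in each coordinate \citep[Chapter 2]{BLM}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}[label=(\alph*)]
\item If $H\ge0$ is a nondecreasing function of the sample, then $\E[He^{sZ_J}]\le\E[e^{sZ_J}]\,\E_{s,J}[H]$.
\item $\log K(\lambda,J)\le\int_J\int_0^\lambda r(s,J,x)\,ds\,dx$.
\item Let an interval grow by moving one endpoint $y$ across a possibly unbounded range, and call the resulting intervals $J_y$. Then $\log K(\lambda,J_y)$ increases by at most $\lambda\int r(\lambda,J_y,y)\,dy$, the integral being over that range.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_J\le Z_J\le\sum_iX_i^++n\E X^-$. This justifies the differentiations and limits below by dominated convergence.

(a) By Harris' inequality under the product measure $\P_{s,J}$,
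\[
\E[He^{sZ_J}]=\E[e^{sT_J}]\,\E_{s,J}[He^{sR_J}]\le\E[e^{sT_J}]\,K(s,J)\,\E_{s,J}[H].
\]

(b) For $0<s<\lambda$, part (a) with $H=Z_J$ gives
\[
\partial_s\log K(s,J)=\frac{\E[Z_Je^{sZ_J}]}{\E e^{sZ_J}}-\E_{s,J}T_J\le\E_{s,J}R_J .
\]
Integrate this, using $K(0,J)=1$.

(c) Since $|M|\le n$, the function $y\mapsto\log K(\lambda,J_y)$ is Lipschitz. For almost every $y$, its derivative in the direction of growth is
\[
\lambda\,\frac{\E[M(y)^+e^{\lambda Z_{J_y}}]}{\E e^{\lambda Z_{J_y}}}-\lambda\,\E_{\lambda,J_y}M(y).
\]
By part (a) with $H=M(y)^+$, this is at most $\lambda r(\lambda,J_y,y)$.
\end{proof}

It remains to bound $r=r(s,J,x)$, which is a binomial expectation. It vanishes unless $p=S(x)$ lies in $(0,1)$. In that case put $q=\P_{s,J}(X_1>x)$, and define $\theta=\theta(s,J,x)\ge0$ by
\[
e^\theta=\frac{q(1-p)}{p(1-q)}=\frac{\E[e^{sf_J(X)}\mid X>x]}{\E[e^{sf_J(X)}\mid X\le x]}.
\]

\begin{lemma}\label{lem:bin}
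We have
\[
r\le\min\Big\{np(1-q),\ \frac{q(1-q)}{4(q-p)},\ \frac2{e^\theta-1},\ \E\big[M(x)^-e^{-\theta M(x)^-}\big]\Big\}.
\]
\end{lemma}
\begin{proof}
Here $r=\E(np-N)^+$ with $N\sim\mathrm{Bin}(n,q)$. The first bound follows from subadditivity of $y\mapsto y^+$. The second follows from $(y-a)^+\le y^2/(4a)$, with $y=nq-N$ and $a=n(q-p)$.

For the third, note that $e^\theta-1=(q-p)/(p(1-q))$. If $q\le2p$, use the second bound. If $q>2p$, Chebyshev's inequality gives
\[
r\le np\,\P(N<np)\le\frac{pq(1-q)}{(q-p)^2}\le\frac{2p(1-q)}{q-p}.
\]
Finally, $r=\E[M(x)^-e^{\theta M(x)}]/\E e^{\theta M(x)}$, and the denominator is at least $1$ by Jensen's inequality.
\end{proof}

The last bound has two consequences. First,
\begin{equation}\label{eq:slope}
\theta(s,J,x)\ge as\ \text{ for all }s\in[0,\lambda]\quad\Longrightarrow\quad\int_0^\lambda r(s,J,x)\,ds\le\frac1a .
\end{equation}
Second, $r\le\E M(x)^-\le\frac12\sqrt{nF(x)S(x)}$. With the notation $u=\lambda\sqrt n$, which we keep from now on, this gives
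\begin{equation}\label{eq:crude}
\int_0^\lambda r(s,x)\,ds\le\frac u2\sqrt{F(x)S(x)},\qquad\log K(\lambda)\le\frac u2\int_\R\sqrt{F(x)S(x)}\,dx .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:gen}}\label{pf:gen}
We may assume $\lambda>0$ and $\Lambda(\lambda)<\infty$. Apply Lemma~\ref{lem:comp}(c) to $J_y=(-\infty,y)$, noting that $K(\lambda,J_y)\to1$ as $y\to-\infty$. Define
\[
w(y)=\E[e^{\lambda(X-y)};X\le y],\qquad d(y)=F(y)-w(y)=\E\big[1-e^{-\lambda(y-X)^+}\big].
\]
The function $d$ is Lipschitz, increases from $0$ to $1$, and satisfies $d'=\lambda w$ almost everywhere. At the point $x=y$ we have $p+w=1-d$, and hence
\[
q=\frac p{1-d},\qquad1-q=\frac w{1-d},\qquad q-p=\frac{pd}{1-d}.
\]
The first two bounds of Lemma~\ref{lem:bin} give $r(\lambda,J_y,y)\le w\min\{n,1/(4d(1-d))\}$. Substituting $v=d(y)$ yields
\[
\log K(\lambda)\le\int_0^1\min\Big\{n,\frac1{4v(1-v)}\Big\}\,dv=\frac12\log(4n)+\frac1{2(1-a)}+\log(1-a),
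\]
where $a\in(0,\frac12]$ solves $4a(1-a)=1/n$. The sum of the last two terms decreases in $a$ on $[0,\frac12]$, so it is at most $\frac12$. Thus $K(\lambda)\le2\sqrt{en}$. The tail bound follows from \eqref{eq:markov} by optimizing over $\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:exp}}\label{pf:exp}
We treat large and small values of $\lambda$ in separate lemmas.

\begin{lemma}\label{lem:large}
Suppose $\P(X\le0)\ge\eta$ and $\P(X\ge h)\ge\eta$, where $\eta>0$ and $0<\lambda h\le1$. Then, for all $n$,
\[
\log K(\lambda)\le\frac2\eta+4\log\frac2{\eta\lambda h}.
\]
\end{lemma}
\begin{proof}
Start with $J=(0,h)$. For $x\in J$ and $s\le\lambda$, Jensen's inequality gives $\E[e^{s(f_J(X)-x)}\mid X>x]\ge e^{s\eta(h-x)}$. Also,
\[
\E[e^{s(f_J(X)-x)}\mid X\le x]\le1-\eta(1-e^{-sx})\le e^{-s\eta x/2}.
\]
Hence $\theta\ge s\eta h/2$. Lemma~\ref{lem:comp}(b) and \eqref{eq:slope} give $\log K(\lambda,J)\le2/\eta$.

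Next take $J_y=(0,y)$, with $y$ increasing from $h$ to $\infty$. Put $w=\E[e^{\lambda(X^+-y)};X\le y]$ and $d=F(y)-w$. Then $d'=\lambda w$ almost everywhere and $e^\theta-1=d/w$, so $\lambda r\le2d'/d$ by Lemma~\ref{lem:bin}. Since $d\le1$ and $d(h)\ge\eta(1-e^{-\lambda h})\ge\eta\lambda h/2$, this stage adds at most $2\log(2/(\eta\lambda h))$.

Finally take $J_y=(y,\infty)$, with $y$ decreasing from $0$ to $-\infty$. Put $w=\E[e^{-\lambda(X-y)};X>y]$ and $d=S(y)-w$. By Jensen's inequality, $e^\theta=\E[e^{\lambda(X-y)}\mid X>y]\ge S(y)/w$. As $d'=-\lambda w$ and $d(0)\ge\eta\lambda h/2$, this stage adds at most the same amount.
\end{proof}

\begin{lemma}\label{lem:small}
Under \eqref{A} there is $C=C(\gamma,B)$ such that, if $\lambda\le\gamma$ and $u\ge1$, then for all $z$,
\[
\P(Z\ge z)\le Cu^{-1/4}e^{-\lambda z+n\Lambda(\lambda)}.
\]
\end{lemma}
\begin{proof}
The constants $c,C>0$ depend only on $\gamma$ and $B$.

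\emph{Step 1: the tilted laws.} Let $s\in[0,\gamma]$. Since $\E e^{sX}\ge1$, we have $\E_sX_1^4\le C$. From $\E(X-x)^2\ge(1+x^2)/B$ and $\E(X-x)^4\le C(1+x^2)^2$, H\"older's inequality gives $\E|X-x|^{1/2}\ge c(1+|x|)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
(\E|X-x|^{1/2})^2\le\E[|X-x|e^{sX}]\,\E e^{-sX}\le B^2\,\E_s|X_1-x|.
\]
Therefore
\begin{equation}\label{eq:spread}
\E_s|X_1-x|\ge c(1+|x|)\quad\text{for all }x\in\R.
\end{equation}
In particular, the variance of $X_1$ under $\P_s$ is at least $c$.

\emph{Step 2: $K$ grows slowly.} We have
\[
\partial_s\theta(s,x)=\E_s[X_1-x\mid X_1>x]+\E_s[x-X_1\mid X_1\le x]\ge\E_s|X_1-x|,
\]
so $\theta(s,x)\ge cs(1+|x|)$. Also $F(x)S(x)\le Be^{-2\gamma|x|}$. Use \eqref{eq:slope} for $|x|\le\gamma^{-1}\log u$ and \eqref{eq:crude} for all other $x$. Lemma~\ref{lem:comp}(b) then gives $\log K(s)\le C+C\log(1+\log u)$, and hence
\[
K(s)\le Cu^{1/8}\qquad\text{for all }s\le\lambda .
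\]

\emph{Step 3: anti-concentration.} Let $s=\lambda/2$ and $\mathcal A=\{Z\ge z\}$. The indicator of $\mathcal A$ is nondecreasing, so Lemma~\ref{lem:comp}(a) and a change of measure give
\[
\P(\mathcal A)\le e^{-sz}\E[e^{sZ}]\,\P_s(\mathcal A)=K(s)\,e^{-\lambda z+n\Lambda(\lambda)}\,\E_\lambda[e^{s(z-T)};\mathcal A].
\]
On $\mathcal A$ we have $z-T\le R$. Define $a\ge0$ by $e^{sa}=\sqrt u$. Then
\[
\E_\lambda[e^{s(z-T)};\mathcal A]\le\E_\lambda[e^{s(z-T)};T\ge z-a]+e^{-sa}\,\E_\lambda e^{\lambda R}.
\]
By Step 1 and the Berry--Esseen theorem, $T$ lies in any given interval of length $1/s$ with $\P_\lambda$-probability at most $C(1/s+1)/\sqrt n\le C/u$. Summing a geometric series bounds the first term by $Ce^{sa}/u=Cu^{-1/2}$. The second term equals $K(\lambda)u^{-1/2}$. The claim now follows from Step 2.
\end{proof}

To prove Lemma~\ref{lem:exp}, it suffices to show that $\P(Z\ge z)\le c_1e^{-\lambda z+n\Lambda(\lambda)}$ for every $\lambda>0$ with $\Lambda(\lambda)<\infty$. For $\lambda\le\gamma$, this follows from Lemma~\ref{lem:small} if $u\ge1$, and from \eqref{eq:markov} and \eqref{eq:crude} if $u<1$.

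Now let $\lambda>\gamma$. By \eqref{eq:spread}, $\E X^+=\E X^-\ge c/2$. The Paley--Zygmund inequality then gives $\eta,h_0>0$, depending only on $\gamma$ and $B$, with $\P(X\le0)\ge\eta$ and $\P(X\ge h_0)\ge\eta$. Apply Lemma~\ref{lem:large} with $h=\min\{h_0,1/\lambda\}$, for which $\lambda h\ge\min\{\gamma h_0,1\}$, and then use \eqref{eq:markov}. \qed

\subsection{Proof of Lemma~\ref{lem:sg}}\label{pf:sg}
By scaling, take $\sigma=1$. Put $\lambda=t$ and $z=n\lambda$, and define
\[
\omega=e^{-\lambda^2/2},\qquad m=\omega\,\E e^{\lambda X}\le1,\qquad\Pi=e^{u^2/2}\,\P(Z\ge z).
\]
We must show that $\Pi\le1$ once $u$ exceeds an absolute constant. Since $F(x)S(x)\le e^{-x^2/2}$, \eqref{eq:markov} and \eqref{eq:crude} give
\begin{equation}\label{eq:Pi}
\Pi\le m^ne^{2u}.
\end{equation}

Let $\lambda_1$ be an absolute constant, large enough for Cases 2 and 3 below. In those cases, $o(1)$ refers to $\lambda\to\infty$, uniformly in $n$ and $F$. Put $b=\lambda/4$ and $\psi(y)=\E(X-y)^+$, so that $\psi(y)\le e^{-y^2/2}$ for $y\ge1$. For $\lambda>\lambda_1$,
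\begin{equation}\label{eq:low}
\E[e^{\lambda X};X\le b]\ge\E[1+\lambda X;X\le b]=F(b)-\lambda\big(bS(b)+\psi(b)\big)\ge\tfrac12 .
\end{equation}

\subsubsection*{Case 1: $\lambda\le\lambda_1$}
If $\Lambda(\lambda)\le\lambda^2/4$, then \eqref{eq:Pi} gives $\Pi\le e^{2u-u^2/4}\le1$ for $u\ge8$. Otherwise,
\[
\frac{\lambda^2}4<\E[e^{\lambda X}-1-\lambda X]\le\frac{\lambda^2}2(\Var X)^{1/2}\big(\E[X^2e^{2\lambda_1|X|}]\big)^{1/2}.
\]
So \eqref{A} holds with $\gamma=\lambda_1$ and a constant $B$ that depends only on $\lambda_1$. Lemma~\ref{lem:small} gives $\Pi\le Cu^{-1/4}$ with an absolute $C$, and this is at most $1$ for $u\ge C^4$. This is the only case in which we use the threshold on $u$.

\subsubsection*{Case 2: $\lambda>\lambda_1$ and $n\le e^{\lambda^2/32}$}
\emph{Reduction to a sum.} Replace each $X_i$ by $Y_i=\max\{X_i,b\}$, which can only increase $Z$. Let $y=\max_iY_i$. Since $nS(b)\le ne^{-b^2/2}\le1$, the new sample has $M(x)\ge0$ for $x<y$, and $M(x)=-nS(x)$ for $x\ge y$. Therefore
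\[
Z\le\sum_iY_i+n\psi(y).
\]
If $Z\ge n\lambda$, then $y\ge\lambda-\psi(y)\ge\lambda-\psi(b)$. Using $v^+\le e^{v-1}$, we get
\[
\lambda\psi(y)\le\E e^{\lambda(X-y)-1}\le\omega\,e^{\lambda\psi(b)-1}\le\omega/2 .
\]
Thus $Z\ge z$ implies $\sum_iY_i\ge z'$, where $z'=n\lambda-n\omega/(2\lambda)$.

\emph{Bounding the sum.} Let $\nu(dv)=\omega e^{\lambda v}\,\P(Y_1\in dv)$ and $g(v)=e^{-\lambda v}\ind{v\ge0}$. A change of measure gives
\begin{equation}\label{eq:case2}
\Pi\le e^{n\omega/2}\int g(v_1+\dots+v_n-z')\,d\nu^{\otimes n}.
\end{equation}
The measure $\nu$ has mass $a_0\le\omega e^{\lambda b}$ at $b$, and $na_0=o(1)$. By \eqref{eq:low}, its mass $a_1$ on $(b,\infty)$ is at most $1-\omega/2$. If $a_1\le\frac12$, then $\Pi\le(e^{\omega/2}(a_0+a_1))^n\le1$. So assume $a_1>\frac12$.

Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with the law $\nu$ restricted to $(b,\infty)$ and normalized. Put
\[
\pi=\P(\xi_1+\dots+\xi_{n-1}+b\ge z').
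\]
Given that a nonempty set of coordinates equals $b$, the sum in \eqref{eq:case2} is stochastically at most $\xi_1+\dots+\xi_{n-1}+b$. Such configurations therefore contribute at most
\[
\pi\big((a_0+a_1)^n-a_1^n\big)\le\pi a_1^n(e^{2na_0}-1)\le\pi a_1^n/2
\]
to the integral. Since $\P(\xi_n<b+1)\le2\omega e^{\lambda(b+1)}=o(1)$, the remaining configurations contribute
\[
a_1^n\,\E g\Big(\sum_i\xi_i-z'\Big)\le a_1^n\big(1-\pi\,\P(\xi_n\ge b+1)(1-e^{-\lambda})\big)\le a_1^n(1-\pi/2).
\]
The integral is thus at most $a_1^n\le e^{-n\omega/2}$, and $\Pi\le1$.

\subsubsection*{Case 3: $\lambda>\lambda_1$ and $n>e^{\lambda^2/32}$}
If $m\le\frac12$, then \eqref{eq:Pi} gives $\Pi\le2^{-n}e^{2\lambda\sqrt n}\le1$. So assume $m>\frac12$. Markov's inequality gives
\begin{equation}\label{eq:half}
\P_\lambda(X_1\le\lambda-2)\le2\omega\,e^{2\lambda-4}\,\E e^{(\lambda-2)X}\le2e^{-2}<\tfrac12 .
\end{equation}
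In Steps 1 and 2 we prove that
\begin{equation}\label{eq:K1}
K(\lambda)-1\le\omega\,e^{\lambda^2/64}.
\end{equation}

\emph{Step 1: the part of $R$ above $x_*=\sqrt\lambda$.} Let $N_j(x)$ count the values above $x$ among $j$ samples, and put
\[
\Gamma_j=\E_\lambda\exp\Big(\lambda\int_{x_*}^\infty(jS(x)-N_j(x))^+dx\Big).
\]
All integrals in this step are restricted to $\{x\ge x_*:S(x)>0\}$. If this set is empty, then $\Gamma_j=1$. Let $q(x)=\P_\lambda(X_1>x)$. We have $q\ge\frac12$ for $x\le\lambda-2$ by \eqref{eq:half}, and $q(x)\ge\omega e^{\lambda x}S(x)$ for all $x$. Consequently $S\le q/2$ on the range of integration, and
\[
\lambda\int_{\lambda-2}^\infty\frac Sq\,dx\le\omega e^{2\lambda},\qquad\zeta:=\lambda\int_{x_*}^\infty\frac Sq\,dx\le2\lambda\psi(x_*)+\omega e^{2\lambda}\le\frac1{16}.
\]
The binomial Chernoff bound gives $\P_\lambda(N_j<jS)\le e^{-jq/8}$. Use $(jS-N_j)^+\le jS\,\ind{N_j<jS}$, and apply Jensen's inequality with the probability density $\lambda S/(\zeta q)$. This gives
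\[
\Gamma_j\le\int\frac{\lambda S}{\zeta q}\,\E_\lambda e^{\zeta jq\ind{N_j<jS}}\,dx\le1+\int\frac{\lambda S}{\zeta q}(e^{\zeta jq}-1)e^{-jq/8}\,dx\le1+\lambda\int jS\,e^{-jq/16}\,dx .
\]
Since $ve^{-v/16}\le6$, we get $\Gamma_j\le1+6\zeta\le2$ for every $j$. For $j=n$, splitting the integral at $\lambda-2$ gives
\[
\Gamma_n\le1+n\lambda\psi(x_*)e^{-n/32}+6\omega e^{2\lambda}\le1+7\omega e^{2\lambda}.
\]

\emph{Step 2: the part of $R$ below $x_*$.} For $1\le k\le n$, let $y_k=\min\{x_*,F^{-1}(k/n)\}$, where $F^{-1}(v)=\inf\{x:F(x)\ge v\}$. Then $\P(X<y_k)\le k/n$. Let $k$ be the largest index for which the order statistic $X_{(k)}$ is below $y_k$, with $k=0$ if there is none. Let $A$ be the index set of the $k$ smallest samples.

Suppose $x<x_*$ and $M(x)<0$. Then $j=nF_n(x)$ satisfies $F(x)<j/n$, so $X_{(j)}\le x<y_j$. Hence $j\le k$ and $x<y_k$. As $M(x)^-\le j$, it follows that
\[
\int_{-\infty}^{x_*}M(x)^-dx\le\sum_{i\in A}(y_k-X_i).
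\]
For $x\ge x_*$, we use $M(x)^-\le kS(x)+((n-k)S(x)-N_{n-k}(x))^+$, where $N_{n-k}$ is computed from the samples outside $A$. The term $kS$ adds $k\psi(x_*)$ to $R$, and $e^{\lambda\psi(x_*)}\le2$. Also,
\[
\E_\lambda[e^{\lambda(y_k-X_1)};X_1<y_k]=\frac\omega m\,e^{\lambda y_k}\,\P(X<y_k)\le2\omega e^{\lambda^{3/2}}\frac kn .
\]
Summing over all possible sets $A$ and using independence, we obtain
\[
K(\lambda)=\E_\lambda e^{\lambda R}\le\Gamma_n+\sum_{k=1}^n\binom nk\Big(4\omega e^{\lambda^{3/2}}\frac kn\Big)^k\Gamma_{n-k}\le\Gamma_n+2\sum_{k\ge1}\big(4e\,\omega e^{\lambda^{3/2}}\big)^k .
\]
Together with Step 1, this proves \eqref{eq:K1}.

\emph{Step 3: the slack in Chernoff's bound.} A change of measure gives $\Pi\le\E_\lambda[e^{\lambda(z-T)};T+R\ge z]$. Let
\[
\chi(v)=\min\{1,e^{\lambda(z-v)}\}\,\ind{v\ge z-1/\lambda}.
\]
Considering separately the cases $T\ge z$, $z-1/\lambda\le T<z$ and $T<z-1/\lambda$, we see that
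\[
e^{\lambda(z-T)}\ind{T+R\ge z}\le\chi(T)+2(e^{\lambda R}-1).
\]
Let $T'=\sum_iX_i'$ be an independent copy of $T$ under $\P_\lambda$. The function $\chi$ exceeds $\frac12$ only on an interval of length less than $1$. Hence $\chi(T)+\chi(T')\le\frac32$ when $|T-T'|\ge1$, and
\[
\E_\lambda\chi(T)\le1-\tfrac14\P_\lambda(|T-T'|\ge1)\le1-\tfrac18\P_\lambda\big(\max_i|X_i-X_i'|\ge1\big).
\]
The last step is L\'evy's inequality for sums of independent symmetric r.v.s.

By \eqref{eq:low}, $\P_\lambda(X_1\le b)\ge\omega/2$. With \eqref{eq:half}, this gives $\P_\lambda(|X_1-X_1'|\ge1)\ge\omega/2$. Therefore
\[
\E_\lambda\chi(T)\le1-\tfrac18(1-e^{-n\omega/2})\le1-\tfrac1{32}\min\{1,n\omega\}\le1-\tfrac1{32}\,\omega e^{\lambda^2/32}.
\]
Combining this with \eqref{eq:K1} yields $\Pi\le1-\frac1{32}\omega e^{\lambda^2/32}+2\omega e^{\lambda^2/64}\le1$. \qed

\subsection{Proof of Proposition~\ref{prop:opt}}\label{pf:opt}
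\emph{Part (a).} Take $\rho(G)=L\big((\int x\,dG(x)-\E X)^+\big)^\kappa$. The event in question is $\{n^{-1}\sum_iX_i-\E X\ge t\}$, and Cram\'er's theorem applies \citep[Corollary 2.2.19]{DZ}.

In parts (b) and (e) we use $\rho(G)=W_+(G,F)$. This measure is monotone and (T1), and $\rho_n-\rho(X)=Z/n$.

\medskip\noindent\emph{Part (b).} Let $X=\min\{Y,n^{1/4}\}$, where $\P(Y>x)=x^{-2}$ for $x\ge1$. Then $\Var X\le1+\frac12\log n$. For $2\le x<n^{1/4}$, the variance $v$ of $M(x)$ is at least $3n/(4x^2)\ge1$, and $\E M(x)^4\le4v^2$. H\"older's inequality gives $\E M(x)^+\ge\sqrt v/4$. Hence $\E Z\ge c\sqrt n\log n$ for large $n$.

Since $Z$ is $1$-Lipschitz in each sample, the Efron--Stein inequality gives $\Var Z\le n\Var X$. So for $\epsilon=c\log n/(2\sqrt n)$, we have $\P(Z\ge n\epsilon)\to1$. On the other hand, Bernstein's inequality gives
\[
nI_+(\epsilon)\ge\frac{n\epsilon^2}{2\Var X+2n^{1/4}\epsilon/3}\ge c'\log n .
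\]

\noindent\emph{Parts (c) and (d).} Fix $\eta\in(0,1)$. Let $X$ take each of the values $\pm a$ with probability $p=(1-\eta)e^{-a^2/2}$, and the value $0$ otherwise. We claim that $X$ is $1$-sub-Gaussian for large $a$, that is,
\[
2p(\cosh(\lambda a)-1)\le e^{\lambda^2/2}-1\qquad\text{for all }\lambda\ge0 .
\]
If $e^{-\lambda^2/2}\le\eta$, the left side is at most $pe^{\lambda a}\le(1-\eta)e^{\lambda^2/2}\le e^{\lambda^2/2}-1$. On the remaining bounded range of $\lambda$, it is at most $p\lambda^2a^2e^{\lambda a}\le\lambda^2/2$ for large $a$. This proves the claim.

The sample mean reaches $\epsilon=a$ with probability $(1-\eta)^ne^{-n\epsilon^2/2}$. Taking $\eta$ small and $a$ large proves (c). For (d), take $\eta=\frac15$, $\rho(X)=\E|X|$ and $\epsilon=a(1-2p)$. Then $\P(\rho_n-\rho(X)\ge\epsilon)=(2p)^n\ge(3/2)^ne^{-n\epsilon^2/2}$ for large $a$.

\medskip\noindent\emph{Part (e).} We construct a sub-Gaussian r.v.\ for which $W_+(F_n,F)$ is rarely very small. Below, $C$ denotes absolute constants.

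Let $k$ be a large integer. Put $V(v)=e^{(k-j)/4}$ for $j-1\le|v|<j$ and $1\le j\le k$, and $V(v)=0$ for $|v|\ge k$. Let $\xi$ have the logistic CDF $\varphi(v)=1/(1+e^{-v})$, and define
\[
X=Q(\xi),\qquad Q(v)=e^{-k/2}\int_0^v2\cosh(x/2)\,V(x)\,dx .
\]
For $|v|\le j\le k$ we have $|Q(v)|\le10e^{(j-k)/4}$. Thus $X$ is symmetric, $|X|\le10$, and $\E X^2\le Ce^{-k/2}$. For $|\lambda|\le k/40$, this gives $\E e^{\lambda X}\le1+C\lambda^2e^{-k/4}$. For $|\lambda|>k/40$, it gives $\E e^{\lambda X}\le e^{10|\lambda|}\le e^{400\lambda^2/k}$. Hence, for large $k$, the r.v.\ $X$ is sub-Gaussian with $\sigma^2=800/k$.

Let $\mathbb B$ be a Brownian bridge. Then $U_v=2\cosh(v/2)\,\mathbb B(\varphi(v))$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|v-v'|/2}$. By Donsker's theorem,
\[
\sqrt n\,W_+(F_n,F)\ \Rightarrow\ \int\mathbb B(\varphi(v))^+\,dQ(v)=e^{-k/2}\Xi,\qquad\text{where }\Xi=\int V(v)\,U_v^+\,dv .
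\]
Let $\Phi$ be the standard normal law. For $a\ge1$, let $E(a)$ be the infimum of
\[
\mathcal E_a(g)=\int\big(\tfrac12g'(x)^2+ax^+g(x)^2\big)\,d\Phi(x)\quad\text{subject to}\quad\int g^2\,d\Phi=1 .
\]
The Feynman--Kac operator of the potential $ax^+$ over one unit of time has norm $e^{-E(a)}$ on $L^2(\Phi)$. Therefore
\[
\E e^{-\Xi}\le\exp\Big(-2\sum_{j=1}^kE(e^{(k-j)/4})\Big).
\]

We claim that $E(a)\ge\frac12-Ca^{-1/6}$. Suppose $\int g^2d\Phi=1$ and $\mathcal E_a(g)\le\frac12$, and put $h=a^{-1/3}$. Then $\int_h^\infty g^2\,d\Phi\le h^2/2$, so $|g|\le C\sqrt h$ at some point of $[h,2h]$. Since $\int g'^2\,d\Phi\le1$, we get $|g|\le C\sqrt h$ on all of $[0,2h]$, and $\int_0^\infty g^2\,d\Phi\le Ch^2$. Apply the Gaussian Poincar\'e inequality to the odd extension of $g-g(0)$ from $(-\infty,0]$. This gives
\[
2\mathcal E_a(g)\ge\int_{-\infty}^0g'^2\,d\Phi\ge\int_{-\infty}^0(g-g(0))^2\,d\Phi\ge1-C\sqrt h,
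\]
which proves the claim.

The errors $Ce^{-(k-j)/24}$ have a bounded sum, so $\P(\Xi\le1)\le e\,\E e^{-\Xi}\le Ce^{-k}$. With $\epsilon_n=e^{-k/2}/\sqrt n$, we conclude that
\[
\limsup_{n\to\infty}\P(W_+(F_n,F)<\epsilon_n)\le Ce^{-k}.
\]
If Theorem~\ref{thm:sg} held with $c_0=0$, this probability would be at least $1-\exp(-ke^{-k}/1600)$ for every $n$. This is a contradiction for large $k$. \qed

\section{Conclusions}\label{sec:concl}
Empirical estimates of monotone (T1) risk measures obey the Chernoff bound of the sample mean up to an explicit factor for every integrable distribution, and up to a constant factor for sub-exponential ones. For sub-Gaussian distributions, they obey Hoeffding's bound itself beyond an absolute threshold, and such a threshold is unavoidable.

Three questions remain. First, our proof gives no usable value of $c_0$, so Theorem~\ref{thm:gen} is the bound to use when explicit constants are required. We do not know whether $c_0=2\log2$ suffices, which would give the two-sided bound $2\exp(-nt^2/(2\sigma^2))$ for all $n$ and $\epsilon$. Second, we do not determine the best exponent for non-monotone measures. Third, we have not treated the type (T2) measures of \citet{PB}, such as the cumulative prospect theory value.

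\end{document}
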